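# Critical frontiers of the planar Potts model: convergence of critical polynomials and disproof of Wu's kagome conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Jacobsen and Scullard that the roots of critical polynomials converge to the critical point, for the ferromagnetic Potts model with $q\ge1$ on any periodic planar lattice. From this we obtain the exact critical frontier of bow-tie lattices with arbitrary generators and couplings. We also prove that Wu's 1979 formula for the kagome lattice, the best known critical polynomial, is false for all large $q$: its root lies below the critical point by $\frac1{6\sqrt q}+O(1/q)$.

*AMS Subject Classification: Primary 82B20; Secondary 60K35, 82B26, 82B43*

## 1. Introduction

The critical point of the $q$-state Potts model is known on very few lattices. On the square, triangular and honeycomb lattices, duality and the star-triangle relation give algebraic equations for the variable $v=e^K-1$, where $K$ is the reduced coupling. These were proved for all $q\ge1$ by Beffara and Duminil-Copin [1]. The simplest lattice to escape such arguments is the kagome lattice, for which Wu [2] conjectured in 1979 the equation
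$$W(v)\equiv v^6+6v^5+9v^4-2qv^3-12qv^2-6q^2v-q^3=0. \tag{1.1}$$
It is exact at $q=2$, and so accurate elsewhere that nearly twenty years passed before a discrepancy was seen. Simulations, series extrapolations and transfer matrix computations [3–6] have since led to its rejection, but we know of no proof that it fails.

Wu's formula has nevertheless had a second life. Extending work of Scullard and Ziff [7], Jacobsen and Scullard [6,8] attached a *critical polynomial* to every toroidal quotient of a periodic lattice, and recognized (1.1) as that of the smallest kagome torus. They conjectured that the roots tend to the true critical point as the torus grows. The conjecture, so far justified by universality [9], underlies the most precise published percolation thresholds [10].

In some cases the smallest polynomial was predicted to be exact, notably for inhomogeneous bow-tie lattices [7,11,12]. The derivation splits a bond into two parallel ones, following Wierman [13], and one of the two may receive a negative weight. For percolation it is rigorous when both weights are nonnegative [11,14]. A recent benchmark study [15, App. E.2] reports machine-generated solutions of the remaining five-parameter percolation case, by an exact finite-size identity and a limiting argument. We claim no novelty for that case.

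Our purpose is to decide these questions for the Potts model. We prove the convergence conjecture for all periodic planar lattices, all positive couplings and all real $q\ge1$ (Theorem 1). We prove the bow-tie formula for all $q\ge1$ and arbitrary generators (Theorem 2). Finally, we prove that the kagome critical point is
$$v_c=\sqrt q+\frac13-\frac{11}{18\sqrt q}+O(1/q), \tag{1.2}$$
whereas (1.1) would give $7/9$ in place of $11/18$ (Theorem 3). The coefficients in (1.2) are those that a formal matching of the two phases would suggest, and our contribution is the proof. The large-$q$ regime is usually treated by reflection positivity [16] or Pirogov–Sinai theory [17]. We use instead a short Peierls estimate that holds at every temperature.

Sect. 2 collects the facts about the random-cluster model that we need. Sect. 3 deals with critical polynomials: their convergence (Sect. 3.1), two identities for bow-tie lattices that remain true for signed weights (Sect. 3.2), and the resulting frontiers (Sect. 3.3). Sect. 4 is devoted to the kagome lattice. There we bound partition functions by free energies (Sect. 4.1), derive the Peierls estimate (Sect. 4.2), and expand the critical point (Sect. 4.3). Appendix A recovers (1.1) as a critical polynomial, and appendix B contains the geometric bounds used in Sect. 4.

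## 2. Random-cluster model on periodic planar lattices

A *lattice* $\Gamma$ is a connected plane graph with bounded faces, invariant under translations by $\mathbb Z^2$, with finitely many edges meeting any bounded set. We fix a real $q\ge1$ and periodic couplings $v_e>0$. On a finite graph, a set $\omega$ of open edges with $k(\omega)$ clusters has weight
$$w(\omega)=q^{k(\omega)}\prod_{e\in\omega}v_e. \tag{2.1}$$
For a finite set $\Lambda$ of edges of $\Gamma$, we denote by $\phi^0_\Lambda$ (resp. $\phi^1_\Lambda$) the corresponding probability measure when all other edges are closed (resp. open). The dual configuration $\omega^*$ consists of the duals of the closed edges.

The following properties are standard [18, Ch. 3–6]. Random-cluster measures satisfy the FKG inequality, and increase with the couplings and with the boundary conditions. As $\Lambda$ grows, $\phi^0_\Lambda$ increases and $\phi^1_\Lambda$ decreases, to ergodic limits $\phi^0\le\phi^1$ with at most one infinite cluster. At couplings $tv$, the two limits agree for all but countably many $t>0$. The map $\omega\mapsto\omega^*$ sends $\phi^b$ to the measure $\phi^{1-b}$ of the dual lattice with couplings $v_e^*=q/v_e$.

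Let $t_c\in(0,\infty)$ be the infimum of the $t$ for which $\phi^1$ has an infinite cluster at couplings $tv$. We call $v$ *subcritical*, *critical* or *supercritical* according to whether $t_c>1$, $t_c=1$ or $t_c<1$. For integer $q\ge2$ this is the transition of the Potts model.

We rely on two further results.

**(S)** *If $v$ is subcritical, there is $c>0$ such that for all large $R$, every vertex $x$ and every boundary condition on the graph ball of radius $R$ around $x$, the probability that $x$ is joined to the boundary of the ball is at most $e^{-cR}$.*

This is due to Duminil-Copin, Raoufi and Tassion [19, Theorem 1.2 and the extension to quasi-transitive weighted graphs stated after it].

**(N)** *Under $\phi^0$ or $\phi^1$, the configurations $\omega$ and $\omega^*$ cannot both have an infinite cluster.*

This is a case of Sheffield's theorem [20], see [19, Theorem 1.5].

Note that if $v$ is supercritical, then $v^*$ is subcritical. Indeed, choose $t\in(t_c,1)$ at which $\phi^0=\phi^1$. By (N), the wired dual measure at couplings $v^*/t$ has no infinite cluster.

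## 3. Critical polynomials

### 3.1. Definition and convergence

Let $L\subset\mathbb Z^2$ be a subgroup of finite index, and let $\ell$ be the length of its shortest nonzero vector. The graph $\Gamma/L$ is drawn on the torus $\mathbb R^2/L$, and (2.1) defines a probability measure $\phi_L$ on its configurations.

Let $r(\omega)\in\{0,1,2\}$ be the rank of the subgroup generated by the open cycles in the first homology group of the torus. Duality on the torus gives $r(\omega^*)=2-r(\omega)$. Following [8], we set
$$Z_j=\sum_{r(\omega)=j}w(\omega),\qquad P_L(v)=Z_2-qZ_0. \tag{3.1}$$

**Theorem 1.** *The polynomial $t\mapsto P_L(tv)$ has exactly one positive root $t_L$, and $t_L\to t_c$ as $\ell\to\infty$, uniformly in the shape of the torus. In particular, if $P_L(v)=0$ for all $L$, then $v$ is critical.*

Since $r$ is increasing, the ratio $Z_2/Z_0=\phi_L(r=2)/\phi_L(r=0)$ is nondecreasing in $t$. It is a rational function with limits $0$ and $\infty$ at $t=0$ and $t=\infty$, so it is strictly increasing. This gives the unique root. It remains to show that, as $\ell\to\infty$, the ratio tends to $0$ at subcritical couplings and to $\infty$ at supercritical ones.

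Assume the couplings are subcritical. The torus is a cylinder of circumference $\ell$ and height $h\ge\sqrt3\,\ell/2$, with its ends glued. We cut it into $p=\lfloor2h/\ell\rfloor\ge1$ annuli of equal height, which lies between $\ell/2$ and $\ell$.

Take $R=\lfloor\alpha\ell\rfloor$, with $\alpha>0$ so small that graph balls of radius $R$ have Euclidean diameter at most $\ell/10$. Call a vertex *long* if it is joined to the boundary of its ball. By (S), this has probability at most $\eta=e^{-cR}$, even conditionally on the edges outside the ball. Below, $M$ is a constant depending only on $\Gamma$.

If no vertex is long, then $r=0$. There are at most $M\ell^2p$ vertices, so the FKG inequality gives
$$\phi_L(r=0)\ge(1-\eta)^{M\ell^2p}.$$
If $r=2$, some open cycle meets the middle circle of every annulus. Thus, for each annulus, one of the at most $M\ell$ endpoints of edges meeting that circle is long. For large $\ell$, the balls belonging to different annuli are disjoint, so $\phi_L(r=2)\le(M\ell\eta)^p$. Therefore
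$$\frac{Z_2}{Z_0}\le\Big(M\ell\eta\,(1-\eta)^{-M\ell^2}\Big)^p, \tag{3.2}$$
which tends to $0$ uniformly in $p\ge1$.

At supercritical couplings we repeat the argument with $\omega^*$. Its law satisfies FKG. On the edges crossing a dual ball, the conditional law of $\omega$ dominates the free measure. The conditional law of $\omega^*$ is therefore dominated by a planar random-cluster measure with the subcritical couplings $v^*$, to which (S) applies. Since $r(\omega^*)=2-r(\omega)$, we get $Z_0/Z_2\to0$. $\square$

The uniformity allows one to send the height of the torus to infinity first. Theorem 1 thus also covers the infinite cylinders used in [10].

### 3.2. Bow-tie lattices: two identities

A *generator* $X$ is a finite connected plane graph with positive couplings, drawn in a triangle and meeting its boundary exactly at the three corners. These are its *terminals*: left, right and tip.

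We sort the configurations of $X$ into five *states*, according to how they connect the terminals. The weight of a state is the sum of (2.1) over its configurations, where only clusters without a terminal are counted. The five weights are:

- $A$, when no two terminals are connected;
- $B_0$, when only the left and right terminals are connected;
- $B_1$ and $B_2$, when the tip is connected only to the left, resp. right, terminal;
- $C$, when all three are connected.

Given two generators $X$ and $Y$, the *bow-tie lattice* $\Gamma(X,Y)$ has, for every $x\in\mathbb Z^2$, a copy of each with left terminal $x$ and right terminal $x+(1,0)$. The tip is $x+(\frac12,\frac12)$ for $X$ and $x+(\frac12,-\frac12)$ for $Y$. We call the points of $\mathbb Z^2$ *hubs*. The gaps between triangles are the *rhombi* centred at $x+(0,\frac12)$ and the *slits*, i.e. the common bases, centred at $x+(\frac12,0)$.

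On the torus, $Z_j$ is a sum over assignments $s$ of a state to each triangle. The weight $w(s)$ is $q^{k(s)}$ times the product of the state weights, where $k(s)$ counts clusters of terminals. Hence $Z_j$ is a polynomial in the ten state weights. In the next two lemmas these may be arbitrary real numbers.

The first lemma is a toroidal form of the duality of Wu and Lin [21].

**Lemma 1.** *There is a bijection $\Theta$ of the set of assignments such that $r(\Theta s)=2-r(s)$. If $C=qA$ for both generators, then*
$$w(s)\,q^{-r(s)/2}=w(\Theta s)\,q^{-r(\Theta s)/2}, \tag{3.3}$$
*and in particular $P_L=0$.*

Draw the state of each triangle as a forest on its terminals, with zero, one or two edges. The complement of this forest induces a partition of the three sides. If each side is labelled by the opposite terminal, this dual state is obtained by exchanging $A$ and $C$ and fixing each $B_i$.

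The point reflection $\sigma(z)=(1,\frac12)-z$ sends centres of rhombi to hubs and centres of slits to tips. It sends the three gaps around the $X$-triangle at $x$ to the terminals of the $X$-triangle at $-x$. Likewise, it sends the gaps around the $Y$-triangle at $x$ to the terminals of the $Y$-triangle at $(0,1)-x$. In both cases, the gap opposite a terminal goes to the terminal of the same name. We define $\Theta s$ as the image under $\sigma$ of the dual of $s$, so that $r(\Theta s)=2-r(s)$.

Let $a,b,c$ be the numbers of triangles in states of type $A,B,C$. The drawing of $s$ has $a+b+c$ vertices and $b+2c$ edges, and its complement has $k(\Theta s)$ components. Computing the dimension of its cycle space in two ways gives
$$(b+2c)-(a+b+c)+k(s)=k(\Theta s)-1+r(s). \tag{3.4}$$
When $C=qA$, the weight $w(s)$ equals $q^{k(s)+c}$ times a monomial in the $A$'s and $B$'s, and $w(\Theta s)$ equals $q^{k(\Theta s)+a}$ times the same monomial. By (3.4), $w(s)=q^{r(s)-1}w(\Theta s)$. This is (3.3), and summing over $r(s)=2$ gives $Z_2=qZ_0$. $\square$

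Next, let $X^u$ be obtained from $X$ by adding an edge of real weight $u$ along the base. This leaves $A,B_1,B_2$ unchanged, while
$$B_0\mapsto(1+u)B_0+uA,\qquad C\mapsto(1+u)C+u(B_1+B_2). \tag{3.5}$$

**Lemma 2.** *Let $f$ depend only on $r$ and, in the periodic lift to the plane, on which hubs are joined by open paths and which rhombi by dual paths. If $(1+u)(1+u')=1$, then $\sum_s w(s)f(s)$ is the same for $\Gamma(X,Y)$ and for $\Gamma(X^u,Y^{u'})$.*

Expand the second sum over the added edges, of which there are two along each slit. The three ways of opening at least one edge of such a pair give the same $k$ and the same $f$. Their total weight is $u+u'+uu'=0$. Only the terms with all added edges closed remain. $\square$

### 3.3. Applications

For a generator with positive couplings, define
$$\rho(X)=\frac{C+B_1+B_2}{qA+B_1+B_2}. \tag{3.6}$$

**Theorem 2.** *For every $q\ge1$, the model on $\Gamma(X,Y)$ is subcritical, critical or supercritical according to whether $\rho(X)\rho(Y)$ is smaller than, equal to or larger than $1$. At criticality $\phi^0$ has no infinite cluster.*

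Suppose $\rho(X)\rho(Y)=1$, and set $1+u=1/\rho(X)$ and $1+u'=1/\rho(Y)$. By (3.5), both $X^u$ and $Y^{u'}$ satisfy $C=qA$. Lemmas 1 and 2 show that $P_L=0$ on every torus for the original model, whose weights are positive. By Theorem 1 that model is critical.

In general, multiply all couplings by $t$. Since the generators are connected, $\rho(X)\rho(Y)$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. We have just seen that it can equal $1$ only at $t=t_c$. The first assertion follows by continuity.

For the second, let $E_n$ be the event that the hub $0$ is joined to a hub at distance at least $n$. Let $E_n^*$ be the event that the rhombus centred at $\sigma(0)$ is joined by a dual path to a rhombus at distance at least $n$. Paths meet hubs, and dual paths meet rhombi, at bounded intervals. Both events therefore depend on finitely many edges.

By (3.3) and Lemma 2, the sums of $w\,q^{-r/2}$ over $E_n$ and over $E_n^*$ are equal at criticality. Hence $\phi_L(E_n)\le q\,\phi_L(E_n^*)$. Comparison of boundary conditions gives
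$$\phi^0(E_n)\le\liminf_{\ell\to\infty}\phi_L(E_n)\le q\limsup_{\ell\to\infty}\phi_L(E_n^*)\le q\,\phi^0(E_n^*).$$
Letting $n\to\infty$, we see that an infinite cluster under $\phi^0$ would force an infinite dual cluster, contrary to (N). $\square$

As an illustration, let $X$ be a triangle with couplings $v_1,v_2$ to the tip and $v_5$ on the base, and let $Y$ consist of two edges $v_3,v_4$ to the tip. The critical frontier is
$$(1+v_5)(v_1+v_2+v_1v_2)(v_3+v_4+v_3v_4)=(q+v_1+v_2)(q+v_3+v_4). \tag{3.7}$$
At $q=1$, with $v_i=p_i/(1-p_i)$, this is the surface of [7,11].

Removing the base edge gives the checkerboard lattice, and the frontier becomes
$$v_1v_2v_3v_4+\sum_{i<j<k}v_iv_jv_k=q\sum_i v_i+q^2. \tag{3.8}$$
This is Wu's other conjecture in [2], which is therefore true for positive couplings and all $q\ge1$. It was obtained for $q=1$ in [11] from an isoradial embedding. For general $q\ge1$, criticality of isoradial weights is proved in [22].

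## 4. The kagome lattice

From now on $\Gamma$ is the kagome lattice, with a single coupling $v$ and critical value $v_c$. It is $4$-regular and edge-transitive, and its only cycles of length less than $6$ are its triangular faces. We write $\varepsilon=q^{-1/2}$. All constants implied by $O(\cdot)$ are absolute.

### 4.1. Partition functions and free energies

For a finite set $\Lambda$ of edges, the partition functions of $\phi^0_\Lambda$ and $\phi^1_\Lambda$ may be normalized as
$$Z^0(\Lambda)=\sum_{\omega\subset\Lambda}v^{|\omega|}q^{-\operatorname{rk}\omega},\qquad Z^1(\Lambda)=\sum_{\eta\subset\Lambda}v^{-|\eta|}q^{\kappa(\eta)}. \tag{4.1}$$
Here $\operatorname{rk}\omega$ is the number of edges in a spanning forest of $\omega$. The set $\eta$ consists of the closed edges, and $\kappa(\eta)$ is the number of finite components of $\Gamma\setminus\eta$. Equivalently, $\kappa(\eta)$ is the number of independent cycles formed by the duals of the edges of $\eta$.

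The next lemma plays the role of a chessboard estimate. It is an instance of a classical argument for supermodular functions, which adds the elements in random order (see Shapley [23], and Kieffer [24] for entropy).

**Lemma 3.** *There are continuous functions $z_0(v),z_1(v)\ge1$ such that*
$$v\,z_1=\sqrt q\,z_0, \tag{4.2}$$
*and such that, for every finite set $F$ of edges and $b=0,1$,*
$$Z^b(F)\le z_b^{|F|},\qquad\phi^0(F\text{ closed})\le z_0^{-|F|},\qquad\phi^1(F\text{ open})\le z_1^{-|F|}. \tag{4.3}$$

For $e\in\Lambda$, let $\delta_b(e,\Lambda)=\log Z^b(\Lambda)-\log Z^b(\Lambda\setminus e)$. Then
$$\delta_0(e,\Lambda)=-\log\phi^0_\Lambda(e\text{ closed}),\qquad\delta_1(e,\Lambda)=-\log\phi^1_\Lambda(e\text{ open}). \tag{4.4}$$
These quantities are nonnegative, bounded, and increasing in $\Lambda$, so they extend to infinite $\Lambda$ by monotone limits.

Attach independent uniform labels $U_e$ to the edges, and set
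$$\Lambda_e=\{e':U_{e'}\le U_e\},\qquad\log z_b=\mathbb E\,\delta_b(e,\Lambda_e). \tag{4.5}$$
By edge-transitivity, $z_b$ does not depend on $e$.

Adding the edges of $F$ in the order of their labels gives
$$\log Z^b(F)=\sum_{e\in F}\delta_b(e,\Lambda_e\cap F). \tag{4.6}$$
We may instead add them to $\Lambda\setminus F$ and let $\Lambda$ exhaust $\Gamma$. This shows that minus the logarithm of each probability in (4.3) equals $\sum_{e\in F}\delta_b(e,\Lambda_e\cup F^c)$. Taking expectations and using monotonicity proves (4.3).

Now let $F_n$ be the set of edges in a disc of radius $n$, and $V_n$ its set of vertices. By monotone convergence, the expectation of the term of (4.6) indexed by $e$ tends to $\log z_b$ as the distance from $e$ to the boundary grows. Hence $|F_n|^{-1}\log Z^b(F_n)\to\log z_b$. These functions are $1$-Lipschitz in $\log v$, so $z_b$ is continuous.

Finally, $\kappa(F_n\setminus\omega)=|V_n|-\operatorname{rk}\omega+O(n)$ and $|V_n|=|F_n|/2+O(n)$. Thus
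$$Z^1(F_n)=(\sqrt q/v)^{|F_n|}\,q^{O(n)}\,Z^0(F_n),$$
which gives (4.2). $\square$

### 4.2. A Peierls estimate at all temperatures

The *filling* $H$ of a finite cluster with at least one edge is the graph obtained by adding all vertices and edges of $\Gamma$ that lie in its bounded faces. If $H$ has $n$ vertices and $|H|$ edges, we set
$$m(H)=4n-2|H|.$$
This is the number of half-edges at vertices of $H$ that do not belong to $H$.

The filling $H^*$ of a finite dual cluster is defined in the same way. Let $S$ be the set of vertices of $\Gamma$ that it encloses. The bounded faces of $H^*$ are the quadrilaterals around these vertices, so its outer boundary walk has length
$$m^*(H^*)=2|H^*|-4|S|.$$

**Lemma 4.** *For all $v>0$ and $q\ge1$,*
$$\begin{aligned}
\phi^0(H\text{ is the filling of a cluster})&\le\varepsilon^{\,m(H)/2-2},\\
\phi^1(H^*\text{ is the filling of a dual cluster})&\le\varepsilon^{\,m^*(H^*)/2}.
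\end{aligned} \tag{4.7}$$

Let $I$ be the set of edges of $H$ that do not border its unbounded face. The first event says that the edges of $H\setminus I$ are open and that all edges outside $H$ with an endpoint in $H$ are closed. The edges of $I$ are unconstrained.

If the closed edges of $I$ form the set $\eta$, then $H$ splits into $1+\kappa(\eta)$ clusters. We compare with the configuration in which all of $H$ is closed, first in finite volume and then in the limit. The probability equals
$$v^{|H|}q^{1-n}\,Z^1(I)\;\phi^0(\text{all edges with an endpoint in }H\text{ are closed}).$$
By Lemma 3 this is at most
$$q^{1-n}(vz_1/z_0)^{|H|}=q^{1-n+|H|/2}=\varepsilon^{\,m(H)/2-2}.$$

For the second event, the unconstrained edges are those of the set $I$ of edges with both endpoints in $S$. If the open ones form the set $\omega$, then $S$ splits into $|S|-\operatorname{rk}\omega$ finite components. Moreover, $\kappa$ is additive over dual graphs with no common vertex. The probability therefore equals
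$$v^{-|H^*|}q^{|S|}\,Z^0(I)\;\phi^1(\text{all edges whose duals touch }H^*\text{ are open}).$$
By Lemma 3 this is at most
$$q^{|S|}\big(z_0/(vz_1)\big)^{|H^*|}=q^{|S|-|H^*|/2}=\varepsilon^{\,m^*(H^*)/2}.\qquad\square$$

To sum these bounds we use three facts, proved in appendix B.

(i) For some absolute constant $M$, a given vertex lies in at most $M^m$ fillings with $m(H)=m$. The same holds for dual fillings and $m^*$.

(ii) We have $m(H)\ge6$ always, and $m(H)\ge10$ if $H$ has at least six vertices.

(iii) We have $m^*(H^*)\ge2$ always, and $m^*(H^*)\ge6$ if $H^*$ contains a cycle and has at least five edges. The only dual cycles of length at most $4$ are the quadrilaterals around single vertices.

Take $q$ so large that $M\sqrt\varepsilon\le1/2$. For $v<v_c$ all clusters are finite. Thus, for any edge $e$ and vertex $x$,
$$\phi^0(e\text{ open})=O(\varepsilon),\qquad\phi^0(\text{the cluster of }x\text{ has at least six vertices})=O(\varepsilon^3). \tag{4.8}$$
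For $v>v_c$ all dual clusters are finite by (N). Let $G_e$ be the event that $e$ is closed and that the dual cluster of $e^*$ contains a cycle and at least five edges. Then
$$\phi^1(e\text{ closed})=O(\varepsilon),\qquad\phi^1(G_e)=O(\varepsilon^3). \tag{4.9}$$
The events in (4.9) are decreasing, so the same bounds hold for every $\phi^1_\Lambda$.

By (4.3) with $F=\{e\}$, we have $z_0=1+O(\varepsilon)$ below $v_c$ and $z_1=1+O(\varepsilon)$ above it. Both estimates hold at $v_c$ by continuity, and (4.2) gives a first location of the critical point:
$$v_c=\sqrt q+O(1). \tag{4.10}$$

### 4.3. Expansion of the critical point

Let $C=v^3+3v^2$ be the weight of the fully connected state of a triangular face $\Delta$, and set
$$D=Z^0(\Delta)=1+\frac{3v}q+\frac C{q^2}.$$

**Lemma 5.** *At $v=v_c$, as $q\to\infty$,*
$$3\log z_0=\log D+O(\varepsilon^3),\qquad\log z_1=\log\Big(1+\frac1v\Big)+\frac q{2v^4}+O(\varepsilon^3). \tag{4.11}$$

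By continuity and (4.10), it is enough to prove the first formula for $v<v_c$ and the second for $v>v_c$, uniformly for $\sqrt q/2\le v\le2\sqrt q$.

Let $v<v_c$. If two vertices of $\Delta$ are joined by an open path avoiding the edges of $\Delta$, that path has at least six vertices. By (4.8) this has probability $O(\varepsilon^3)$ under $\phi^0$, hence under every $\phi^0_\Lambda$. If there is no such path, the conditional probability that all three edges of $\Delta$ are closed is $1/D$. Applying (4.3) with $F=\Delta$, we get
$$D\le z_0^3\le\frac1{\phi^0(\Delta\text{ closed})}\le D\,\big(1+O(\varepsilon^3)\big).$$

Now let $v>v_c$, and let $\Lambda\ni e$ be finite. Denote by $\beta$ the $\phi^1_\Lambda$-probability that $e$ is closed and its endpoints are not connected. This is the event that $e^*$ lies on a cycle of $\omega^*$. Opening a closed edge multiplies the weight by $v$ if its endpoints are connected, and by $v/q$ otherwise. Consequently
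$$\phi^1_\Lambda(e\text{ open})=\frac v{1+v}\big(1-(1-1/q)\beta\big). \tag{4.12}$$

By (iii), if $e^*$ lies on such a cycle, then either $G_e$ occurs or the dual cluster of $e^*$ is exactly the quadrilateral around an endpoint $x$ of $e$. The latter requires the four edges at $x$ to belong to $\Lambda$. When they do, its probability is
$$qv^{-4}\,\phi^1_\Lambda(\text{all edges of the four faces at }x\text{ are open})=qv^{-4}\big(1+O(\varepsilon)\big),$$
by (4.9).

Let $N(\Lambda)$ be the number of endpoints of $e$ whose four edges lie in $\Lambda$. We have shown that $\beta=N(\Lambda)qv^{-4}+O(\varepsilon^3)$. By (4.4) and (4.12),
$$\delta_1(e,\Lambda)=\log(1+1/v)+N(\Lambda)\,qv^{-4}+O(\varepsilon^3).$$
This is uniform in $\Lambda$, so it extends to infinite sets. The label $U_e$ is the largest of the four labels at a given endpoint with probability $1/4$, so $\mathbb E\,N(\Lambda_e)=1/2$. The second formula now follows from (4.5). $\square$

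By Descartes' rule of signs, Wu's polynomial (1.1) has a unique positive root $v_W$. We can now compare it with $v_c$.

**Theorem 3.** *As $q\to\infty$, the critical point of the kagome lattice and Wu's root satisfy*
$$v_c=\sqrt q+\frac13-\frac{11}{18\sqrt q}+O(1/q),\qquad v_W=\sqrt q+\frac13-\frac7{9\sqrt q}+O(1/q). \tag{4.13}$$
*In particular $v_c>v_W$ for all sufficiently large $q$, integer or not, and Wu's conjecture is false.*

Raise (4.2) to the sixth power and insert (4.11). At $v=v_c$ this gives
$$(1+v)^6\Big(1+\frac{3q}{v^4}\Big)=q^3D^2+O(q^{3/2}). \tag{4.14}$$
Since $(1+v)^3=C+3v+1$, the left-hand side is
$$C^2+6vC+3qv^2+O(q^{3/2}),$$
while
$$q^3D^2=q^3+6q^2v+2qC+9qv^2+6vC+C^2/q.$$
Moreover $W(v)=C^2-q^3-6q^2v-2qC-6qv^2$. Hence (4.14) becomes
$$W(v_c)=C^2/q+O(q^{3/2})=q^2+O(q^{3/2}). \tag{4.15}$$
This already shows that $v_c$ is not a root of $W$.

For bounded $\gamma$, direct expansion gives
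$$W\Big(\sqrt q+\frac13+\frac\gamma{\sqrt q}\Big)=\Big(6\gamma+\frac{14}3\Big)q^2+O(q^{3/2}).$$
Also $W'(v)=6q^{5/2}(1+O(\varepsilon))$ whenever $v=\sqrt q+O(1)$. The value $\gamma=-7/9$ therefore locates $v_W$ to within $O(1/q)$. By (4.10) and (4.15), the value $\gamma=-11/18$ does the same for $v_c$. $\square$

## 5. Conclusion

In the ferromagnetic regime with $q\ge1$, critical polynomials always locate the transition in the limit of large tori. On bow-tie lattices they are exact at every size. On the kagome lattice the smallest one reproduces the first two terms of the large-$q$ expansion and misses the third.

Several questions remain. Theorem 1 gives no rate, whereas the convergence observed in [10] is very fast, and it does not cover antiferromagnetic couplings or $q<1$. We have not computed the value of $q$ beyond which Theorem 3 separates $v_c$ from $v_W$. In particular, the failure of (1.1) at $q=1,3,4$ still rests on numerical evidence. Finally, our results do not decide whether the kagome frontier is an algebraic curve at all.

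## Appendix A. The polynomial $P_L$ for the smallest kagome torus

The quotient of the kagome lattice by all its translations consists of two triangles on the same three vertices. Each has state weights $A=1$, $B_0=B_1=B_2=v$ and $C=v^3+3v^2$.

The rank is $2$ exactly when both triangles are in state $C$, so $Z_2=qC^2$. It is $0$ exactly when one of them is in state $A$, or when they are in two states $B$ joining different pairs of vertices. Thus
$$Z_0=q^3+6q^2v+2qC+6qv^2,$$
and $P_L=qW(v)$, as found in [6].

## Appendix B. Counting and isoperimetry for filled clusters

A filling is determined by its outer boundary walk. If the filling contains a given vertex, the walk visits or surrounds that vertex. The number of such walks of length at most $k$ grows at most exponentially in $k$. For dual fillings the length is $m^*$, which proves (i) in that case.

For a filling $H$, consider the corners of its unbounded face in the order of the walk. Each corner either contains one of the $m(H)$ half-edges not in $H$, or is a corner of a face of $\Gamma$. Consecutive corners of the second kind belong to the same face of $\Gamma$. Six of them in a row would exhaust that face and make it a bounded face of $H$, which is impossible. The walk thus has length at most $6m(H)$, and (i) follows.

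For the other two facts, recall that the kagome lattice is a union of straight lines in three directions, with two lines through each vertex. Let a finite set $S$ of vertices meet $k_1,k_2,k_3$ lines of the three directions, and let $k=k_1+k_2+k_3$. Then
$$|S|\le k_1k_2+k_2k_3+k_3k_1\le k^2/3.$$
Let $\partial S$ be the set of edges with exactly one endpoint in $S$. Each of the $k$ lines carries at least two edges of $\partial S$, so
$$|\partial S|\ge2\Big\lceil\sqrt{3|S|}\Big\rceil. \tag{B.1}$$
This gives $|\partial S|\ge4,6,10$ for $|S|\ge1,2,6$ respectively. Taking for $S$ the vertex set of $H$, we have $m(H)\ge|\partial S|$, which proves (ii).

Finally, let $H^*$ enclose the set $S$, and let $j$ be the number of its edges that border no bounded face. Then $m^*(H^*)=|\partial S|+2j$, which is at least $2$. If $H^*$ contains a cycle and has at least five edges, then either $|S|\ge2$, or $|S|=1$ and $j\ge1$. In both cases $m^*\ge6$. A dual cycle enclosing a set $S$ has length $|\partial S|$, so by (B.1) a cycle of length at most $4$ encloses a single vertex. This proves (iii).
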